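# Free energy fluctuations for the O'Connell–Yor polymer via a deformed GUE matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin, Corwin and Ferrari proved that the free energy of the O'Connell–Yor polymer has GUE Tracy–Widom fluctuations at every temperature, and Baik–Ben Arous–Péché fluctuations under critical boundary perturbations. We give a short proof. Itô's formula identifies the partition function as a limit of squared norms of a triangular matrix Brownian motion applied to a Gaussian vector. As a result, the free energy agrees in law, up to a tight error, with the shifted largest eigenvalue of a deformed GUE matrix. No Macdonald processes, Whittaker functions or $q$-deformations are needed.

## 1. Introduction and main results

Section 1.2 states the limit theorem, Section 1.3 a consequence for the continuum polymer, and Section 1.4 the random matrix formula behind both. We start with some background.

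### 1.1. Directed polymers and random matrices

A directed polymer weights each path by the exponential of the noise it collects, and the free energy is the logarithm of the total weight. We consider the semi-discrete model of O'Connell and Yor [OY01]. At zero temperature its free energy has the law of the largest eigenvalue of a GUE matrix [Bar01, GTW01], so the limit laws come from random matrix theory [TW94, BBP05, Pec06].

**Earlier work at positive temperature.** O'Connell [OC12] expressed the law of the partition function through Whittaker functions. Borodin and Corwin [BC14] derived a Fredholm determinant for its Laplace transform from Macdonald processes, and obtained the Tracy–Widom limit at low temperature. Borodin, Corwin and Ferrari [BCF14] reached all temperatures and allowed boundary perturbations. They rebuild the determinant on unbounded contours at the $q$-deformed level and let $q\to1$. Their steepest descent analysis must then control an unbounded number of poles of a reciprocal sine.

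Other routes to such determinants have been found since, for this model or the log-gamma polymer. They pass through Whittaker integrals [BCR13], signed biorthogonal measures [IS16, CC24], or periodic Schur measures [IMS22]. The last has simpler asymptotics, but rests on identities for $q$-Whittaker polynomials and a $q\to1$ limit.

**Contributions of this paper.** We show that the positive temperature problem is also a largest eigenvalue problem. Each drift $a_k$ of the polymer is replaced by the progression $a_k,a_k-1,a_k-2,\dots$, and these numbers form the external source of a GUE matrix. Apart from standard stochastic calculus, the only inputs are two integrals over the unitary group from the 1950s, stated in Lemma 6.1. The asymptotic analysis involves no poles of a sine, and all its tail bounds come from one observation about arguments of complex numbers.

The closest earlier idea is due to Bougerol [Bou15]. He obtained the Matsumoto–Yor process, essentially the two-level polymer, from Brownian motion on hyperbolic spaces of growing dimension. Section 4 applies that idea to block triangular matrices. The link between singular values and Hermitian Brownian motion used there is classical; see [BJ02, JO06, Bia08].

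For the KPZ equation, an analogue of formula (1.4) below, with Airy points in place of eigenvalues, was deduced from the known exact solution in [BG16, GS18]. Related identities for Schur measures appear in [Bor18]. We have not found (1.4) itself, or this way of proving the limit theorem, in the literature.

### 1.2. O'Connell–Yor semi-discrete polymer free energy

**Definition 1.1.** Let $B_1,\dots,B_N$ be independent standard Brownian motions and let $a\in\mathbb R^N$ be a drift vector. With $s_0=0$ and $s_N=\tau$, the *partition function* is
$$
Z^N(\tau)=\int_{0<s_1<\dots<s_{N-1}<\tau}\exp\sum_{k=1}^N\big[B_k(s_k)-B_k(s_{k-1})+a_k(s_k-s_{k-1})\big]\,ds_1\cdots ds_{N-1}.
$$
The *free energy* is $\ln Z^N(\tau)$.

Integrating over the last jump time and applying Itô's formula gives, with $Z^0\equiv0$,
$$
dZ^k=Z^k\big(dB_k+(a_k+\tfrac12)\,dt\big)+Z^{k-1}dt,\qquad Z^k(0)=\mathbf 1_{k=1}. \tag{1.1}
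$$

**Definition 1.2.** Let $\Psi=\Gamma'/\Gamma$. For $\kappa>0$, define $\theta>0$, $c>0$ and $f$ by
$$
\kappa=\Psi'(\theta)=\sum_{j\ge0}\frac1{(\theta+j)^{2}},\qquad c^3=-\frac{\Psi''(\theta)}2=\sum_{j\ge0}\frac1{(\theta+j)^{3}},\qquad f=\kappa\theta-\Psi(\theta). \tag{1.2}
$$

**Theorem 1.3.** *Fix $m\ge0$ and let $N\to\infty$, with $\tau=\kappa N$ and drift vector $(a_1,\dots,a_m,0,\dots,0)$. The $a_k$ may depend on $N$. Put*
$$
\sigma=cN^{1/3},\qquad \mu=Nf+\sum_{k=1}^m\ln\frac{1+\theta}{1+|\theta-a_k|}.
$$
*Let $\kappa>0$ be fixed or, more generally, let it vary so that $\sigma\to\infty$. Then the following hold for all $r\in\mathbb R$.*

*(a) If $\sigma(a_k-\theta)\to-\infty$ for all $k\le m$, then*
$$
\mathbb P\Big(\frac{\ln Z^N(\tau)-\mu}{\sigma}\le r\Big)\to F_{\rm GUE}(r).
$$

*(b) If $\sigma(a_k-\theta)\to b_k\in\mathbb R\cup\{-\infty\}$ for all $k\le m$, then*
$$
\mathbb P\Big(\frac{\ln Z^N(\tau)-\mu}{\sigma}\le r\Big)\to F_{{\rm BBP},b}(r).
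$$

**Remark 1.4.** For fixed $\kappa$, the centering $\mu$ can be replaced by $Nf$ whenever $\ln(1+|a_k|)=o(N^{1/3})$, in particular whenever the drifts are bounded below. This gives [BCF14, Theorem 1.3]. Two details of the statement printed there need adjusting.

- It omits the factor $c$ in the definition of $b_k$, although its proof uses that factor.
- It puts no lower bound on the drifts, although the asymptotic result behind it, [BCF14, Theorem 2.1], takes them positive. For $a_1=-e^N$ the centering $Nf$ is wrong, and the extra term in $\mu$ is needed.

**Definition 1.5.** Discard the entries of $b$ equal to $-\infty$ and call the remaining ones $b_1,\dots,b_\ell$. Then $F_{{\rm BBP},b}(r)=\det(1-K_b)_{L^2(r,\infty)}$, understood as a Fredholm series, where
$$
K_b(\eta,\eta')=\frac1{(2\pi i)^2}\int dw\int dz\,\frac{e^{z^3/3-z\eta}}{e^{w^3/3-w\eta'}}\,\frac1{z-w}\prod_{k=1}^\ell\frac{z-b_k}{w-b_k}. \tag{1.3}
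$$
The $w$ contour runs from $e^{-2\pi i/3}\infty$ to $e^{2\pi i/3}\infty$, to the right of the $b_k$. The $z$ contour runs from $e^{-\pi i/3}\infty$ to $e^{\pi i/3}\infty$, to the right of the $w$ contour. The case $\ell=0$ defines $F_{\rm GUE}$. These are continuous probability distribution functions [TW94, BBP05, Bai06].

### 1.3. Continuum directed random polymer free energy

Let $\mathcal Z(T,x)$ solve the stochastic heat equation $\partial_T\mathcal Z=\frac12\partial_x^2\mathcal Z+\mathcal Z\dot{\mathscr W}$. The initial data is $\delta_0$ if $m=0$. If $m\ge1$ it is $Z^m(x)\mathbf 1_{x\ge0}$, with drift vector $b'\in\mathbb R^m$.

Because Theorem 1.3 lets $\kappa$ tend to zero, it also yields the large time limit of [BCF14, Corollary 1.15]. As in that paper, this deduction takes as given the convergence of the semi-discrete polymer to $\mathcal Z$, recalled as (3.1) below.

**Corollary 1.6.** *Assume (3.1). Fix $b\in\mathbb R^m$ and take $b'=(2/T)^{1/3}b$. Then*
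$$
\lim_{T\to\infty}\mathbb P\Big(\frac{\ln\mathcal Z(T,0)+T/24}{(T/2)^{1/3}}\le r\Big)=F_{{\rm BBP},b}(r).
$$

The exact Laplace transform formulas of [BCF14, Theorems 1.10 and 1.17] are neither used nor reproved here.

### 1.4. Random matrix formula for the semi-discrete polymer partition function

**Definition 1.7.** Let $H(t)$ be an $n\times n$ Hermitian Brownian motion. Its diagonal entries are standard real Brownian motions, its entries below the diagonal are complex Brownian motions with $\mathbb E|H_{ij}(t)|^2=t$, and all of these are independent. The *deformed GUE matrix* with source $\nu\in\mathbb R^n$ is $H(\tau)+\tau\operatorname{diag}(\nu)$. We write $\lambda_1\ge\dots\ge\lambda_n$ for its eigenvalues. Their law does not depend on the order of the entries of $\nu$.

**Theorem 1.8.** *Fix $N\ge1$, $\tau>0$ and $a\in\mathbb R^N$. For $J\ge1$, let $n=NJ$ and let $\nu$ list the numbers $a_k-j$ for $1\le k\le N$ and $0\le j<J$. Let $\xi_1,\dots,\xi_n$ be independent exponential variables of mean one, independent of $H$. Then, as $J\to\infty$,*
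$$
Y_J:=J^{-N}\sum_{i=1}^{n}\xi_i\,e^{\lambda_i}\ \longrightarrow\ Z^N(\tau)\qquad\text{in distribution.} \tag{1.4}
$$

The proof is in Section 4.

## 2. Free energy fluctuations for the semi-discrete polymer

Here we deduce Theorem 1.3 from Theorem 1.8 and the following statement about deformed GUE matrices, which is proved in Section 5. Part (a) is a variant of known edge results [Pec06, CP16], arranged for sources with unbounded support.

**Theorem 2.1.** *Fix $\ell\ge0$. Consider a sequence of deformed GUE matrices, along which $n,\tau,\nu$ and two further parameters $\theta\in\mathbb R$ and $\sigma>0$ may vary. Suppose that $\ell$ entries of $\nu$ have the form $\theta+\beta_k/\sigma$ with $\beta_k\to b_k\in\mathbb R$. Suppose that the others have the form $\theta-d_j$, with $d_j>0$ and*
$$
\sigma\min_jd_j\to\infty,\qquad \sum_jd_j^{-2}=\tau+o(\sigma^2),\qquad \sum_jd_j^{-3}=\sigma^3+o(\sigma^3). \tag{2.1}
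$$
*Put $\gamma=\tau\theta+\sum_jd_j^{-1}$ and $\chi_i=(\lambda_i-\gamma)/\sigma$. Then*

*(a) $\mathbb P(\chi_1\le r)\to F_{{\rm BBP},b}(r)$ for all $r\in\mathbb R$;*

*(b) $\limsup\mathbb E\sum_ie^{\chi_i}<\infty$.*

### 2.1. Proof of Theorem 1.3

Part (a) is the case of part (b) in which every $b_k=-\infty$, so we prove (b).

Put $\delta_k=\theta-a_k$ for $k\le m$. Since $\sigma\to\infty$ and $b_k<\infty$, we may assume that $\sigma\ge1$ and $\delta_k\ge-\frac12$. Take the source $\nu$ of Theorem 1.8. Its $\ell$ special entries are the $a_k$ with $b_k$ finite. The other entries lie below $\theta$, at distances $d$ of three kinds:

1. $d=\theta+j$, for $k>m$ and $0\le j<J$;
2. $d=\delta_k+j\ge j/2$, for $k\le m$ and $1\le j<J$;
3. $d=\delta_k$, for those $k\le m$ with $b_k=-\infty$.

For fixed $N$, the sums $\sum d^{-2}$, $\sum d^{-3}$ and $\sum d^{-1}-N\ln J$ converge as $J\to\infty$. For the last one, recall that
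$$
\sum_{0\le j<J}(x+j)^{-1}-\ln J\to-\Psi(x).
$$
Choose $J=J(N)$ so large that each of the three sums is within $1$ of its limit. By Theorem 1.8 we can also require that the laws of $\ln Y_J$ and $\ln Z^N(\tau)$ are within Lévy distance $1/N$. It now suffices to find the limit law of $(\ln Y_J-\mu)/\sigma$.

*Step 1: the hypotheses of Theorem 2.1.* By (1.2), $\sigma\theta\ge N^{1/3}$. Also $\sigma\delta_k\to\infty$ for distances of the third kind. Hence $\sigma\min d\to\infty$.

Let $q\in\{2,3\}$. Distances of the second and third kinds contribute $o(\sigma^q)$ to $\sum d^{-q}$. Moreover $\sum_{j\ge0}(\theta+j)^{-q}=\theta^{-q}+O(1)=o(\sigma^q)$. Therefore
$$
\sum d^{-q}=N\sum_{j\ge0}(\theta+j)^{-q}+o(\sigma^q),
$$
and (2.1) follows from (1.2).

*Step 2: the centering.* In the same way,
$$
\gamma-N\ln J=\tau\theta-(N-m)\Psi(\theta)-\sum_{k\le m}\Psi(1+\delta_k)+o(\sigma).
$$
Uniformly in $\delta\ge-\frac12$ we have $\Psi(1+\delta)=\ln(1+|\delta|)+O(1)$. In particular $\Psi(\theta)=\Psi(1+\theta)-1/\theta=\ln(1+\theta)+o(\sigma)$. Thus $\gamma-N\ln J=\mu+o(\sigma)$.

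*Step 3: the largest eigenvalue dominates.* Let $D=\sum_i\xi_ie^{\lambda_i-\lambda_1}$. By Step 2,
$$
\frac{\ln Y_J-\mu}{\sigma}=\chi_1+\frac{\ln D}{\sigma}+o(1).
$$
Since $\sigma\ge1$ and $\chi_i\le\chi_1$,
$$
\xi_1\le D=\sum_i\xi_ie^{\sigma(\chi_i-\chi_1)}\le e^{-\chi_1}\sum_i\xi_ie^{\chi_i}.
$$
By Theorem 2.1, $\chi_1$ is tight and the last sum has bounded mean. So $\ln D$ is tight, and $\sigma^{-1}\ln D\to0$ in probability. Theorem 2.1(a) completes the proof. ∎

### 2.2. The critical point behind Theorem 2.1

This paragraph is only for orientation. The correlation kernel of the $\lambda_i$ is built from the function $W(z)=e^{\tau z^2/2}\prod_j(z-\nu_j)$. If the $\ell$ special factors are left out, (2.1) says that $\theta$ is an approximate double critical point of $\ln W(z)-\gamma z$, with third derivative about $2\sigma^3$. For the source in Theorem 1.8, a normalized $W$ tends to $e^{\tau z^2/2}/\prod_k\Gamma(z-a_k)$ as $J\to\infty$. This accounts for the Gamma functions in [BCF14].

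## 3. Large time limit of the continuum polymer

Fix $T$ and $b'$. Take $\kappa=\sqrt{T/N}$, $a_k=\theta+b_k'$ for $k\le m$, and $a_k=0$ for $k>m$. The scaling limit that we assume is
$$
\ln Z^N(\sqrt{TN})-C_N\ \longrightarrow\ \ln\mathcal Z(T,0)\quad\text{in distribution as }N\to\infty, \tag{3.1}
$$
where $C_N=N+\frac{N-m}2\ln(T/N)+\frac12\sqrt{TN}$. It is quoted in [BCF14, Theorem 3.1] from work of Moreno Flores, Quastel and Remenik. For $m=0$, see also [Nic16].

*Proof of Corollary 1.6.* The expansion $\Psi(y+\frac12)=\ln y+\frac1{24y^2}+O(y^{-4})$ and its derivatives give, as $\kappa\to0$,
$$
\theta\sim\frac1\kappa,\qquad c^3\sim\frac{\kappa^2}2,\qquad f=1+\ln\kappa+\frac\kappa2-\frac{\kappa^2}{24}+O(\kappa^4).
$$
So for fixed $T$, as $N\to\infty$,
$$
\sigma\to(T/2)^{1/3},\qquad \mu-C_N\to-\frac T{24}-\sum_{k\le m}\ln(1+|b_k'|).
$$
Given $T_i\to\infty$, choose $N_i\to\infty$ so large that these two limits, and (3.1) in Lévy distance, hold to within $1/i$. Along this sequence $\sigma\sim(T_i/2)^{1/3}\to\infty$, $\sigma(a_k-\theta)\to b_k$ and $b'\to0$. Now apply Theorem 1.3. ∎

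## 4. Proof of Theorem 1.8: the random matrix formula

We construct one random matrix $X$ and compute the law of $|Xg|^2$, for a Gaussian vector $g$, in two ways. The singular values of $X$ give the left side of (1.4), and its block structure gives the right side.

### 4.1. Brownian motion on triangular matrices

Let $L$ be the lower triangular matrix with real diagonal such that $L+L^*=H$. For $\nu\in\mathbb R^n$, let $X$ solve the linear Itô equation
$$
dX=\Big(dL+\operatorname{diag}\big(\tfrac{\nu_j}2+\tfrac18\big)\,dt\Big)X,\qquad X(0)=\mathrm{Id}.
$$
Then $X$ is lower triangular, has finite moments of all orders, and has positive diagonal entries satisfying
$$
X_{jj}(t)^2=e^{H_{jj}(t)+\nu_jt}. \tag{4.1}
$$

Let $P$ be the projection onto a set $S$ of coordinates. The entries of $L$ are independent, so $dL^*P\,dL$ is diagonal, with $j$-th entry $\big(\frac14\mathbf 1_{j\in S}+\#\{i\in S:i>j\}\big)dt$. Itô's formula therefore gives
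$$
d(X^*PX)=X^*\big(P\,dL+dL^*P+\Lambda\,dt\big)X, \tag{4.2}
$$
where $\Lambda$ is the diagonal matrix with
$$
\Lambda_{jj}=(\nu_j+\tfrac12)\mathbf 1_{j\in S}+\#\{i\in S:i>j\}.
$$

### 4.2. The singular values

**Proposition 4.1.** *Let $M=X^*X$. For every $\nu\in\mathbb R^n$, the eigenvalues of $\ln M(\tau)$ have the same law as those of $H(\tau)+\tau\operatorname{diag}(\nu)$.*

*Proof.* We use the notation $\rho$, $h$ and $\mathcal I$ of Lemma 6.1. Let $\mathsf P_\nu$ be the law of the spectrum of $\ln M(\tau)$.

*Step 1: for $\nu=\rho$, the law of $M(\tau)$ is invariant under unitary conjugation.* Since $\rho_j=j-n$, equation (4.2) with $P=\mathrm{Id}$ reads $dM=X^*dH\,X+\frac12M\,dt$. Write $X=OM^{1/2}$ with $O$ unitary. By Lévy's characterization, $\widetilde H=\int O^*dH\,O$ is a Hermitian Brownian motion, and
$$
dM=M^{1/2}\,d\widetilde H\,M^{1/2}+\tfrac12M\,dt,\qquad M(0)=\mathrm{Id}.
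$$
The coefficients are smooth on the cone of positive definite matrices, which $M$ never leaves. So the solution is unique in law. For a fixed unitary $U$, the process $UMU^*$ solves the same equation driven by $U\widetilde HU^*$, which proves the invariance.

*Step 2: change of drift.* Passing from $\rho$ to $\nu$ amounts to giving $H_{jj}$ the drift $\nu_j-\rho_j$. By (4.1) and the Cameron–Martin formula, this multiplies the law of $M(\tau)$ by the density
$$
\exp\Big(\langle\nu-\rho,h(M)\rangle-\tfrac\tau2\big(|\nu|^2-|\rho|^2\big)\Big).
$$
By Step 1 we may average this density over unitary conjugations of $M$, and (6.2) gives
$$
\mathsf P_\nu(d\lambda)=e^{-\tau(|\nu|^2-|\rho|^2)/2}\,\frac{\mathcal I(\nu,\lambda)}{\mathcal I(\rho,\lambda)}\,\mathsf P_\rho(d\lambda).
$$
Comparing with the case $\nu=0$, where $\mathcal I(0,\lambda)=1$, we get
$$
\mathsf P_\nu(d\lambda)=e^{-\tau|\nu|^2/2}\,\mathcal I(\nu,\lambda)\,\mathsf P_0(d\lambda). \tag{4.3}
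$$

*Step 3: identification.* Let $A$ be a unitarily invariant Hermitian matrix whose spectrum has law $\mathsf P_0$. The measure (4.3) has total mass one for every $\nu$. This says that $\mathbb Ee^{\operatorname{tr}QA}=e^{\tau\operatorname{tr}Q^2/2}$ for every Hermitian $Q$, so $A$ has the law of $H(\tau)$.

Adding $\tau\operatorname{diag}(\nu)$ to this Gaussian matrix multiplies its law by $e^{\operatorname{tr}(\operatorname{diag}(\nu)A)-\tau|\nu|^2/2}$. Averaging over conjugations gives (4.3) again. ∎

### 4.3. The emergence of the polymer

Now let $n=NJ$, and split the coordinates into $N$ consecutive blocks of size $J$. On the $k$-th block let $\nu$ take the values
$$
a_k-(J-1),\ \dots,\ a_k-1,\ a_k,
$$
in this order. The reason for this choice is that, when $S$ is the $k$-th block, the matrix $\Lambda$ in (4.2) is constant on each block:
$$
\Lambda_{jj}=\begin{cases}J&\text{on earlier blocks},\\ a_k+\frac12&\text{on the $k$-th block},\\ 0&\text{on later blocks}.\end{cases} \tag{4.4}
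$$
Let $g\in\mathbb C^n$ have independent standard complex Gaussian entries, with $\mathbb E|g_i|^2=1$, independent of $H$.

**Proposition 4.2.** *As $J\to\infty$, $J^{-N}|X(\tau)g|^2$ converges in distribution to $Z^N(\tau)$.*

*Proof.* Let $y_1,\dots,y_N\in\mathbb C^J$ be the blocks of $X(t)g$, and let $H^{kl}$ be the blocks of $H$. Put $R_k=J^{-k}|y_k|^2$. Let $e_k=y_k/|y_k|$, or a fixed unit vector if $y_k=0$. By (4.2) and (4.4),
$$
dR_k=R_k\big(dB_k+(a_k+\tfrac12)\,dt\big)+\sum_{l<k}J^{\,l-k+1}R_l\,dt+dV_k, \tag{4.5}
$$
where
$$
dB_k=e_k^*\,dH^{kk}e_k,\qquad dV_k=2J^{-k}\operatorname{Re}\sum_{l<k}y_k^*\,dH^{kl}y_l .
$$
Each $B_k$ has quadratic variation $t$, and different $B_k$ are driven by different blocks of $H$. So they are independent standard Brownian motions. The martingales $V_k$ satisfy
$$
d\langle V_k\rangle=2R_k\sum_{l<k}J^{\,l-k}R_l\,dt\le\frac2J\,R_k\sum_{l<k}R_l\,dt .
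$$

Let $Z=(Z^1,\dots,Z^N)$ solve (1.1) with these $B_k$. Below, $C$ denotes constants that depend only on $N$, $a$ and $\tau$. The system (4.5) for $R=(R_1,\dots,R_N)$ differs from (1.1) in three ways:

- the terms with $l\le k-2$ add a drift of size at most $C|R|/J$;
- the martingales $V_k$ have quadratic variation growing at rate at most $C|R|^2/J$;
- $J^kR_k(0)$ has mean and variance $J$, so $\mathbb E|R(0)-Z(0)|^2\le C/J$.

Itô's isometry and Gronwall's inequality give first $\sup_{t\le\tau}\mathbb E|R(t)|^2\le C$, and then
$$
\mathbb E|R(t)-Z(t)|^2\le\frac CJ+C\int_0^t\mathbb E|R(s)-Z(s)|^2\,ds,\qquad t\le\tau.
$$
Hence $\mathbb E|R(\tau)-Z(\tau)|^2\le C/J$. Finally,
$$
J^{-N}|X(\tau)g|^2=R_N(\tau)+\sum_{k<N}J^{k-N}R_k(\tau),
$$
and the last sum tends to zero in $L^2$. ∎

### 4.4. Proof of Theorem 1.8

We have $|X(\tau)g|^2=g^*M(\tau)g$. Conditionally on $M(\tau)$, the coordinates of $g$ in an orthonormal eigenbasis are independent standard complex Gaussians. Their squared moduli are therefore independent exponentials of mean one. By Proposition 4.1, $J^{-N}|X(\tau)g|^2$ has the law of $Y_J$. Proposition 4.2 now gives (1.4). ∎

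## 5. Details in the proof of Theorem 1.3

It remains to prove Theorem 2.1. All estimates below hold from some point of the sequence on, with constants $C$ that do not vary along it.

### 5.1. Pointwise convergence and bounds

Put $x_j=1/(\sigma d_j)$ and $\varepsilon=\tau/\sigma^2-\sum_jx_j^2$. Then (2.1) says that
$$
\max_jx_j\to0,\qquad\varepsilon\to0,\qquad\sum_jx_j^3\to1.
$$
The function $W(z)=e^{\tau z^2/2}\prod_j(z-\nu_j)$ factors as
$$
W(\theta+z/\sigma)=\mathrm{const}\cdot e^{\gamma z/\sigma}\,\Phi(z)\prod_{k=1}^\ell(z-\beta_k), \tag{5.1}
$$
where
$$
\Phi(z)=e^{\varepsilon z^2/2}\prod_j(1+x_jz)\,e^{-x_jz+x_j^2z^2/2}.
$$

**Lemma 5.1.** *We have $\Phi(z)\to e^{z^3/3}$ uniformly on compact sets. Moreover,*

1. *$|\Phi(z)|\le Ce^{-|z|^2/20}$ on the rays $\arg z=\pm2\pi/5$;*
2. *$|1/\Phi(w)|\le Ce^{-|w|^2/20}$ on the rays $\arg w=\pm4\pi/5$;*
3. *$|\Phi(w+1)/\Phi(w)|\le Ce^{-|w|/10}$ on the rays $\arg w=\pm2\pi/3$.*

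*Proof.* The convergence follows from $\ln(1+u)-u+u^2/2=u^3/3+O(|u|^4)$ and $\sum_jx_j^4\to0$. It also gives the three bounds on any bounded set. By symmetry it remains to treat large $z$ and $w$ in the upper half-plane.

We have
$$
\frac{\Phi'(z)}{\Phi(z)}=\varepsilon z+\sum_jx_j^3\,\frac{z^2}{1+x_jz}.
$$
Let $|z|\ge1$ and $\arg z=\varphi\in(0,\pi)$. Since $0<x_j\le1$, each number $z^2/(1+x_jz)$ has modulus at least $|z|/2$ and argument in $[\varphi,2\varphi]$.

The derivative of $\ln|\Phi|$ at $z$ in the direction $e^{i\alpha}$ is $\operatorname{Re}(e^{i\alpha}\Phi'/\Phi)$. Suppose that on the interval $[\alpha+\varphi,\alpha+2\varphi]$ the cosine has a fixed sign and modulus at least $3/10$. Then this derivative has the same sign, and its modulus is at least
$$
\Big(\tfrac3{20}\sum_jx_j^3-|\varepsilon|\Big)|z|\ge\frac{|z|}{10}.
$$
As $\cos(2\pi/5)>3/10$, this applies in three cases:

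| $\varphi$ | $\alpha$ | interval is contained in | sign |
|---|---|---|---|
| $2\pi/5$ | $2\pi/5$ | $[4\pi/5,\,6\pi/5]$ | $-$ |
| $4\pi/5$ | $4\pi/5$ | $[8\pi/5,\,12\pi/5]$ | $+$ |
| in $[3\pi/5,\,2\pi/3]$ | $0$ | $[3\pi/5,\,4\pi/3]$ | $-$ |

Integrating along the rays in the first two cases gives bounds 1 and 2. For bound 3, integrate along the segment $[w,w+1]$. When $\arg w=2\pi/3$ and $|w|$ exceeds an absolute constant, this segment lies in the sector of the third case. ∎

We now fix the contours, all oriented upwards. Let $r_0=1+\max_k|b_k|$, with $r_0=1$ if $\ell=0$.

- $\mathcal C_\varphi$ comes in along the ray of argument $-\varphi$, follows the circle $|w|=r_0$ through the point $r_0$, and leaves along the ray of argument $\varphi$.
- $\mathcal D$ is the boundary of the region $\{z:|\arg z|\le2\pi/5,\ \operatorname{Re}z\ge r_0+1\}$.

The points $\beta_k$ and $-1/x_j$ lie to the left of $\mathcal C_\varphi$, and the $\beta_k$ stay at distance at least $\frac12$ from it.

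### 5.2. Proof of Theorem 2.1(a)

Let $K$ be the kernel (6.3). The points $\chi_i$ are determinantal with kernel
$$
\widetilde K(\eta,\eta')=\sigma e^{\sigma\theta(\eta-\eta')}K(\gamma+\sigma\eta,\gamma+\sigma\eta'),
$$
because the exponential factor cancels in determinants. By (5.1),
$$
\widetilde K(\eta,\eta')=\frac1{(2\pi i)^2}\int_{\mathcal C_{4\pi/5}}dw\int_{\mathcal D}dz\,\frac{\Phi(z)e^{-z\eta}}{\Phi(w)e^{-w\eta'}}\,\frac1{z-w}\prod_{k=1}^\ell\frac{z-\beta_k}{w-\beta_k}.
$$
Here we opened the closed $w$ contour to $\mathcal C_{4\pi/5}$ and bent the vertical $z$ contour to $\mathcal D$. For each fixed matrix, the Gaussian factor in $W$ justifies both deformations.

By Lemma 5.1 and dominated convergence, $\widetilde K$ converges pointwise to the same integral with $\Phi(z)$ replaced by $e^{z^3/3}$ and $\beta_k$ by $b_k$. This limit is the kernel $K_b$ of (1.3). Indeed, the rays can be rotated to those of Definition 1.5 within the sectors where the cubic exponentials decay.

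On the contours, $\operatorname{Re}w\le r_0$ and $\operatorname{Re}z\ge r_0+1$. So for fixed $r$ and all $\eta,\eta'\ge r$, Lemma 5.1 also gives
$$
|\widetilde K(\eta,\eta')|\le Ce^{-(r_0+1)\eta+r_0\eta'}.
$$
By Hadamard's inequality,
$$
\big|\det[\widetilde K(\eta_i,\eta_j)]_{i,j=1}^p\big|\le C^pp^{p/2}e^{-\eta_1-\dots-\eta_p}.
$$
We may therefore pass to the limit term by term in
$$
\mathbb P(\chi_1\le r)=\sum_{p\ge0}\frac{(-1)^p}{p!}\int_{(r,\infty)^p}\det[\widetilde K(\eta_i,\eta_j)]_{i,j=1}^p\,d\eta ,
$$
and the limit is $F_{{\rm BBP},b}(r)$. ∎

### 5.3. Proof of Theorem 2.1(b)

Take $s=1/\sigma$ in (6.4) and use (5.1):
$$
\mathbb E\sum_ie^{\chi_i}=\frac1{2\pi i}\int_{\mathcal C_{2\pi/3}}\frac{\Phi(w+1)}{\Phi(w)}\prod_{k=1}^\ell\frac{w+1-\beta_k}{w-\beta_k}\,dw.
$$
The closed contour could be opened because, for each fixed matrix, the integrand is $e^{\tau w/\sigma^2}$ times a rational function. The integral stays bounded by Lemma 5.1. ∎

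## 6. Appendix

### 6.1. Two integrals over the unitary group

Let $dU$ be the Haar probability measure on $U(n)$. Put $\Delta(s)=\prod_{i<j}(s_j-s_i)$ and $\rho=(1-n,\dots,-1,0)$.

A positive definite matrix factors uniquely as $M=X^*X$, with $X$ lower triangular with positive diagonal. Put $h(M)=(\ln X_{jj}^2)_{j=1}^n$. Equivalently, $e^{h_j+\dots+h_n}$ is the principal minor of $M$ on the indices $j,\dots,n$.

**Lemma 6.1** (Harish-Chandra [HC57]; Gelfand–Naimark [GN50]). *For $s,\lambda\in\mathbb R^n$,*
$$
\mathcal I(s,\lambda):=\int e^{\operatorname{tr}(\operatorname{diag}(s)\,U\operatorname{diag}(\lambda)\,U^*)}\,dU=\Big(\prod_{j=1}^{n-1}j!\Big)\frac{\det[e^{s_i\lambda_j}]}{\Delta(s)\Delta(\lambda)}, \tag{6.1}
$$
$$
\int e^{\langle s-\rho,\,h(Ue^{\operatorname{diag}(\lambda)}U^*)\rangle}\,dU=\frac{\Delta(\rho)}{\Delta(s)}\,\frac{\det[e^{s_i\lambda_j}]}{\det[e^{\rho_i\lambda_j}]}=\frac{\mathcal I(s,\lambda)}{\mathcal I(\rho,\lambda)}. \tag{6.2}
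$$
*The determinantal expressions are extended by continuity when entries coincide.*

For (6.2), see also [Hel84, Chapter IV, Theorem 5.7]. It is usually written with leading principal minors. Reversing the order of the coordinates gives the form above.

### 6.2. The deformed GUE kernel

The following formulas are due to Brézin and Hikami [BH96]; see also [Joh01]. We include the short derivation.

**Lemma 6.2.** *Let $W(z)=e^{\tau z^2/2}\prod_j(z-\nu_j)$. The eigenvalues of $H(\tau)+\tau\operatorname{diag}(\nu)$ form a determinantal point process with kernel*
$$
K(x,y)=\frac1{(2\pi i)^2}\oint dw\int dz\,\frac{W(z)e^{-xz}}{W(w)e^{-yw}}\,\frac1{z-w}. \tag{6.3}
$$
*Here $w$ goes counterclockwise around all the $\nu_j$, and $z$ goes up a vertical line to the right of the $w$ contour. Moreover, for $s>0$,*
$$
\mathbb E\sum_ie^{s\lambda_i}=\frac1{2\pi is}\oint\frac{W(w+s)}{W(w)}\,dw. \tag{6.4}
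$$

*Proof.* By continuity we may assume that the $\nu_j$ are distinct. By (6.1) and the GUE eigenvalue density, the $\lambda_i$ have joint density proportional to
$$
\det[e^{\nu_j\lambda_i}]\,\det[\lambda_i^{j-1}e^{-\lambda_i^2/2\tau}].
$$
Define
$$
\psi_j(x)=\frac1{2\pi i\,W'(\nu_j)}\int\frac{W(z)}{z-\nu_j}\,e^{-xz}\,dz.
$$
Each $\psi_j$ is $e^{-x^2/2\tau}$ times a polynomial of degree $n-1$. By Fourier inversion,
$$
\int_{\mathbb R}e^{vx}\psi_j(x)\,dx=\frac{W(v)}{W'(\nu_j)(v-\nu_j)}.
$$
Taking $v=\nu_k$ shows that the $\psi_j$ are biorthogonal to the functions $e^{\nu_kx}$. So the process is determinantal with kernel $\sum_j\psi_j(x)e^{\nu_jy}$, which is (6.3) by the residue theorem. Taking $v=\nu_j+s$ and summing over $j$ gives (6.4). ∎
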